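\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\lambda}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title[Geometric inequalities via dilations]{Geometric inequalities for static convex domains in hyperbolic space via dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the geometric inequalities of Hu and Li for static convex domains in hyperbolic space, with their equality cases. We shrink the domain to the origin by explicit dilations and integrate elementary differential inequalities. No curvature flow, elliptic equation or mixed-volume representation is needed.
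\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

Fix an origin in $\HH^{n+1}$, let $r$ be the distance to it, and put $\la=\sinh r$, $\la'=\cosh r$. Let $\Omega$ be a bounded domain with smooth boundary $M$, outward unit normal $\nu$, support function $u=\langle\la\partial_r,\nu\rangle$ and normalized mean curvatures $E_k$. For convex $\Omega$, the quermassintegral $W_k(\Omega)$ is a constant multiple of the measure of the totally geodesic $k$-planes that meet $\Omega$. One has (see \cite{San,WX})
\begin{equation}\label{eq:quermass}
W_0=\Vol(\Omega),\qquad \frac1{n+1}\int_ME_{k-1}\,d\mu=W_k+\frac{k-1}{n+3-k}W_{k-2},\quad 1\le k\le n,
\end{equation}
where the last term is absent for $k=1$. Under a variation with normal speed $\F$,
\begin{equation}\label{eq:varW}
\frac{d}{dt}W_k=\frac{n+1-k}{n+1}\int_ME_k\F\,d\mu,\qquad 0\le k\le n.
\end{equation}
The \emph{weighted curvature integrals} are
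\[
W_0^{\la'}(\Omega)=(n+1)\int_\Omega\la'\,d\mathrm{vol}=\int_Mu\,d\mu,\qquad
W_k^{\la'}(\Omega)=\int_M\la'E_{k-1}\,d\mu,\quad 1\le k\le n+1.
\]
We write $f_k(r)=W_k(B_r)$ and $h_k(r)=W_k^{\la'}(B_r)=\omega_n\sinh^{n+1-k}r\cosh^kr$, where $B_r$ is the \emph{centered ball} of radius $r$ (the geodesic ball about the origin) and $\omega_n=|\mathbb S^n|$.

Sharp lower bounds for $W_k^{\la'}$ were obtained with curvature flows by de Lima and Gir\~ao \cite{dLG}, Ge, Wang and Wu \cite{GWW}, Scheuer and Xia \cite{SX}, and Hu, Li and Wei \cite{HLW}. Hu and Li \cite{HL} established them in all orders for \emph{static convex} domains, those whose boundary satisfies
\[
h_{ij}\ge\frac{u}{\la'}\,g_{ij}>0 .
\]
Their proof shows, by a tensor maximum principle, that two locally constrained flows preserve this condition. It then uses the long-time existence and convergence of both flows.

Recently Xu \cite{Xu} found a proof without flows of the inequalities among the $W_k^{\la'}$. He identifies them, through a Steiner formula, with the mixed volumes of two Euclidean convex bodies attached to $\Omega$. He then combines the Alexandrov--Fenchel inequality for these bodies with a separate estimate in the top order. Bi and Hu \cite{BH} obtain the same top-order estimate from mixed volumes, and derive the log-concavity from a weighted Reilly identity and an auxiliary elliptic equation.

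Apart from standard formulas of hypersurface theory and integral geometry, we quote only the classical quermassintegral inequalities, without their equality cases. For a smooth convex body $K\subset\R^{n+1}$ put
\[
\hat V_0=\frac{(n+1)\Vol(K)}{\omega_n},\qquad \hat V_k=\frac1{\omega_n}\int_{\partial K}\hat E_{k-1}\,d\hat\mu,\quad 1\le k\le n+1,
\]
where hats mark Euclidean quantities. In particular $\hat V_{n+1}=1$.

\begin{thmA}[{\cite[\S7.4]{Sch}}]
Let $0\le l<k\le n+1$ and $R>0$. If $\hat V_l\ge R^{n+1-l}$, then $\hat V_k\ge R^{n+1-k}$.
\end{thmA}

\subsection{Main results}
We give new proofs of the three geometric inequalities of \cite{HL}, which are Theorems 1.7, 1.9 and 1.10 in the arXiv version.

\begin{thm}\label{thm:1}
Let $\Omega\subset\HH^{n+1}$ be a static convex domain with smooth boundary, and let $1\le k\le n+1$. Then
\[
W_k^{\la'}(\Omega)\ge h_k\circ h_0^{-1}\big(W_0^{\la'}(\Omega)\big),
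\]
with equality if and only if $\Omega$ is a centered ball.
\end{thm}

\begin{thm}\label{thm:2}
Let $\Omega\subset\HH^{n+1}$ be a smooth bounded domain. Then
\[
W_0^{\la'}(\Omega)\ge h_0\circ f_0^{-1}\big(W_0(\Omega)\big),
\]
with equality if and only if $\Omega$ is a centered ball.
\end{thm}

\begin{thm}\label{thm:3}
Let $\Omega\subset\HH^{n+1}$ be a static convex domain with smooth boundary, and let $0\le m\le k\le n$. Then
\[
W_{k+1}^{\la'}(\Omega)\ge h_{k+1}\circ f_m^{-1}\big(W_m(\Omega)\big),
\]
with equality if and only if $\Omega$ is a centered ball.
\end{thm}

The method is to dilate $\Omega$ in the coordinate $y=\sinh r\,\theta$, $\theta\in\mathbb S^n$. This preserves static convexity, and the geometry becomes Euclidean as the domain shrinks. One application of the Cauchy--Schwarz inequality bounds the derivative of $W_{k+1}^{\la'}$ from below in terms of $W_{k+1}^{\la'}$ and $W_k^{\la'}$. Theorem \ref{thm:1} follows by integration.

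\begin{rem}
\begin{enumerate}
\item[(i)] In contrast with \cite{Xu,BH}, the proof of Theorem \ref{thm:1} needs no second convex body, no log-concavity and no separate top-order estimate. It uses Theorem A only for $l=0$. This case is the flat limit of Theorem \ref{thm:1}, and Steiner symmetrization suffices to prove it. Those papers also compare $W_k^{\la'}$ with $W_l^{\la'}$ for $l\ge1$, as conjectured in \cite{HL}; we do not treat this extension.
\item[(ii)] Theorem \ref{thm:3} is not among the main results of \cite{Xu,BH}, and we know of no earlier proof that avoids curvature flows. Theorem \ref{thm:2} is an elementary rearrangement inequality, stated in \cite{HL} for star-shaped domains. The theorems of \cite{HL} about the flows themselves are neither used nor reproved here.
\item[(iii)] The projection $\HH^{n+1}\to\R^{n+1}$ given by $y$ goes back to Gibbons \cite{Gib}. Brendle and Wang \cite{BW} and Li and Xu \cite{LX} used it for inequalities that include the cases $k=2$ and $k=1$ of Theorem \ref{thm:1}, respectively, and it underlies \cite{Xu,BH}. The normal speed $u/\la'$ of our dilation is, up to sign, the constraint term in the flow of \cite{SX}.
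\end{enumerate}
\end{rem}

In \S\ref{sec:2} we recall the projection and fix the notation, and in \S\ref{sec:3} we differentiate along the dilation. Theorems \ref{thm:1} and \ref{thm:2} are proved in \S\ref{sec:4}. Theorem \ref{thm:3} also needs dilations in the Klein model, which are studied in \S\ref{sec:5}; its proof is in \S\ref{sec:6}.

\section{Preliminaries}\label{sec:2}

\subsection{Hypersurfaces in hyperbolic space}
Set $E_0=1$ and $E_{-1}=E_{n+1}=0$. The tensor $\dot E_k^{ij}=\partial E_k/\partial h_{ij}$ is divergence-free. For $1\le k\le n$ it is positive definite when $h_{ij}>0$. Since $\nabla_i\nabla_j\la'=\la'g_{ij}-uh_{ij}$,
\begin{equation}\label{eq:div}
\dot E_k^{ij}\nabla_i\nabla_j\la'=k(\la'E_{k-1}-uE_k).
\end{equation}
Integration gives Minkowski's formula, so that
\begin{equation}\label{eq:Mink}
W_k^{\la'}(\Omega)=\int_MuE_k\,d\mu,\qquad 0\le k\le n.
\end{equation}

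\subsection{Projection to Euclidean space}
Write the points of the hyperboloid $\HH^{n+1}\subset\R^{1,n+1}$ as $X=(\la',y)$, with $|y|=\la$. In the coordinate $y$,
\begin{equation}\label{eq:metric}
\bar g=|dy|^2-\frac{(y\cdot dy)^2}{1+|y|^2},\qquad \la'\,d\mathrm{vol}=dy.
\end{equation}
Let $K\subset\R^{n+1}$ be the image of $\overline\Omega$. The following fact is due to Hu, Li, Wan and Xu \cite{HLWX}; see also \cite{BW}.

\begin{lem}\label{lem:convex}
$\Omega$ is static convex if and only if $K$ is convex and contains $0$ in its interior.
\end{lem}
\begin{proof}
The time component of $\nu$ is $u$. So $\la'\nu-uX$ has time component zero and is orthogonal to $M$. It therefore equals $c\,(0,\hat\nu)$, where $c=\sqrt{\la'^2-u^2}>0$ and $\hat\nu$ is the outward unit normal of $\partial K$. Pairing with $X$ and with $\nabla_i\nabla_jX=g_{ij}X-h_{ij}\nu$ gives
\[
c\,(y\cdot\hat\nu)=u,\qquad c\,\hat h_{ij}=\la'h_{ij}-ug_{ij}.
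\]
Thus static convexity means that $y\cdot\hat\nu>0$ and $\hat h_{ij}\ge0$.
\end{proof}

\subsection{Normalization}
Put
\[
V_k=\frac{W_k^{\la'}}{\omega_n},\qquad w_m=\frac{(n+1)\,W_m}{(n+1-m)\,\omega_n}.
\]
For the centered ball with $\sinh r=s$, these are equal to
\[
H_k(s)=s^{n+1-k}(1+s^2)^{k/2},\qquad F_m(s)=\int_0^s\zeta^{n-m}(1+\zeta^2)^{(m-1)/2}\,d\zeta .
\]
Both functions are strictly increasing. Define the radii $\rho_k=H_k^{-1}(V_k)$ and $s_m=F_m^{-1}(w_m)$. (The proof of Theorem \ref{thm:1} gives $V_{n+1}>1$, so $\rho_{n+1}$ is defined.) The three theorems then read $\rho_k\ge\rho_0$, $\rho_0\ge s_0$ and $\rho_{k+1}\ge s_m$. Centered balls give equality by definition.

\section{Evolution equations}\label{sec:3}

Let $\Omega$ be static convex. For $0<t\le1$, let $\Omega_t$ be the domain with projection $tK$, and let $M_t=\partial\Omega_t$. By Lemma \ref{lem:convex}, $\Omega_t$ is static convex, so $E_0,\dots,E_n>0$ on $M_t$. Write $D=t\frac{d}{dt}$. The dilation is generated by $\la\partial_\la=(\la/\la')\partial_r$, so its normal speed with respect to $\log t$ is $u/\la'$.

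\begin{prop}\label{prop:evol}
For $0\le k\le n$,
\begin{equation}\label{eq:DV}
DV_{k+1}=(n-k)V_{k+1}+\frac{k+1}{\omega_n}\int_{M_t}\frac{u^2}{\la'}E_k\,d\mu .
\end{equation}
Moreover, $v_k(t):=t^{k-n-1}V_k(\Omega_t)$ tends to $\hat V_k$ as $t\to0$ for $0\le k\le n+1$, and $v_0\equiv\hat V_0$.
\end{prop}
\begin{proof}
Under a normal variation with speed $\F$ we have $\partial_t\la'=u\F$ and the standard formula (see \cite{Rei})
\[
\partial_t(E_k\,d\mu)=\Big(\big((n-k)E_{k+1}+kE_{k-1}\big)\F-\dot E_k^{ij}\nabla_i\nabla_j\F\Big)d\mu .
\]
Integrating by parts twice and using \eqref{eq:div}, we recover the variational formula of \cite{HLW,HL}:
\[
\frac d{dt}\int\la'E_k\,d\mu=\int\big((k+1)uE_k+(n-k)\la'E_{k+1}\big)\F\,d\mu .
\]
With $\F=u/\la'$ and \eqref{eq:Mink}, this is \eqref{eq:DV}. By \eqref{eq:metric}, the pull-back of $t^{-2}\bar g$ under $y\mapsto ty$ converges smoothly to $|dy|^2$ on compact sets, while $\la'\to1$ on $M_t$. This gives the limits. Finally, $v_0\equiv\hat V_0$ because $\la'\,d\mathrm{vol}=dy$.
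\end{proof}

\section{Inequalities for the weighted volume}\label{sec:4}

\begin{lem}\label{lem:key}
Let $\Omega$ be static convex and not a centered ball, and let $0\le k\le n$, $R>0$. Suppose that $\hat V_{k+1}\ge R^{n-k}$ and $V_k(\Omega_t)\ge H_k(tR)$ for all $t\in(0,1]$. Then $V_{k+1}(\Omega_t)>H_{k+1}(tR)$ for all $t\in(0,1]$.
\end{lem}
\begin{proof}
By \eqref{eq:Mink} and the Cauchy--Schwarz inequality,
\[
V_k^2=\Big(\frac1{\omega_n}\int_{M_t}uE_k\,d\mu\Big)^2<V_{k+1}\cdot\frac1{\omega_n}\int_{M_t}\frac{u^2}{\la'}E_k\,d\mu .
\]
The inequality is strict because $u/\la'$ is not constant: it equals $\tanh r$ both where $r$ is largest and where $r$ is smallest on $M_t$. Inserting this in \eqref{eq:DV} gives
\begin{equation}\label{eq:key}
\frac{d}{dt}\,v_{k+1}^2>2(k+1)\,t\,v_k^2 .
\end{equation}
By assumption $v_k(t)^2\ge R^{2(n+1-k)}(1+t^2R^2)^k$. Integrating from $0$, we obtain
\[
v_{k+1}(t)^2>\hat V_{k+1}^2+R^{2(n-k)}\big((1+t^2R^2)^{k+1}-1\big)\ge R^{2(n-k)}(1+t^2R^2)^{k+1}.\qedhere
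\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Assume that $\Omega$ is not a centered ball, and let $R=\rho_0(\Omega)$. Then $V_0(\Omega_t)=H_0(tR)$ and $\hat V_0=R^{n+1}$. Theorem A gives $\hat V_k\ge R^{n+1-k}$ for all $k$. Applying Lemma \ref{lem:key} for $k=0,\dots,n$ in turn, we get $V_k(\Omega)>H_k(R)$ for $1\le k\le n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $B=B_{r_0}$ have the same volume as $\Omega$. Then
\[
\int_\Omega\la'\,d\mathrm{vol}-\int_B\la'\,d\mathrm{vol}=\int_{\Omega\triangle B}|\la'-\cosh r_0|\,d\mathrm{vol}\ge0,
\]
with equality only if $\Omega=B$.
\end{proof}

\section{Dilations in the Klein model}\label{sec:5}

Fix $1\le m\le n$ and consider the deficit
\[
Y=V_{m+1}-H_{m+1}(s_m).
\]
Along any variation,
\begin{equation}\label{eq:DY}
DY=DV_{m+1}-G(s_m)\,Dw_m,\qquad G(s):=\frac{H_{m+1}'(s)}{F_m'(s)}=\frac{n-m}{s}+(n+1)s .
\end{equation}
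The function $G$ is convex, and $G'(s)>0$ for $s>s_*:=\sqrt{(n-m)/(n+1)}$. We show that a second kind of contraction decreases $Y$ as long as $s_m>s_*$.

Let $\Omega$ be static convex, and let $C$ be the image of $\overline\Omega$ in the Klein coordinate $x=y/\la'$. Since $|x|^{-2}=|y|^{-2}+1$, the gauge functions of $C$ and $K$ satisfy $\|\cdot\|_C^2=\|\cdot\|_K^2+|\cdot|^2$. So $C$ is a smooth convex body with positive curvature. For $0<t\le1$, let $\Omega^t$ be the domain with Klein image $tC$. Its projection has the gauge function
\[
\big(t^{-2}\|\cdot\|_K^2+(t^{-2}-1)|\cdot|^2\big)^{1/2},
\]
which is convex. Hence $\Omega^t$ is static convex.

Let $L\subset\R^{n+1}$ be a linear subspace of dimension $n+1-m$, let $C|L$ be the orthogonal projection of $C$ onto $L$, and let $\theta\in L$ be a unit vector. Let $\xi\theta$, $\xi>0$, be the boundary point of $C|L$ in the direction $\theta$, and let $\eta$ be the distance from $0$ to the tangent hyperplane of $C|L$ at that point. Put
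\[
\ell=\frac{\xi}{\sqrt{1-\xi^2}},\qquad p=\frac{\eta}{\sqrt{1-\eta^2}},\qquad\text{so that}\quad 0<p\le\ell .
\]
We write $\Av$ for the rotation invariant average over the pairs $(L,\theta)$.

\begin{lem}\label{lem:Kubota}
Let $P(\ell)=\ell(1+\ell^2)F_m'(\ell)=\ell^{n+1-m}(1+\ell^2)^{(m+1)/2}$. Then
\[
w_m=\Av\big[F_m(\ell)\big],\qquad V_{m+1}=\Av\big[P(\ell)/p\big].
\]
\end{lem}
\begin{proof}
The totally geodesic $m$-planes are the intersections of the unit ball with the affine planes $x+L^\perp$, where $x\in L$ and $|x|<1$. Their invariant measure is a constant multiple of
\[
\cosh^mr\,\sinh^{n-m}r\,dr\,d\theta\,dL,\qquad x=\tanh r\,\theta;
\]
see \cite[\S17.3]{San}. Such a plane meets $C$ exactly when $x\in C|L$, that is, when $\sinh r\le\ell$. Integration in $r$ gives the first formula, and centered balls fix the constant.

For the second formula, let $\psi$ be the support function of $C$, and deform $C$ through the convex bodies with support functions $\psi+\varepsilon\sqrt{1-\psi^2}$, for small $|\varepsilon|$. A dot denotes the derivative at $\varepsilon=0$. At a boundary point $X=\la'(1,x)$ where $C$ has Euclidean normal $e$, we have $\nu=(\psi(e),e)/\sqrt{1-\psi(e)^2}$. The hyperbolic normal speed is therefore
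\[
\langle\dot X,\nu\rangle=\frac{\la'\,\dot x\cdot e}{\sqrt{1-\psi(e)^2}}=\la',
\]
and \eqref{eq:varW} gives $\dot w_m=V_{m+1}$. On the other hand, the support function of $C|L$ is $\psi|_L$, so its boundary moves with Euclidean normal speed $\sqrt{1-\eta^2}$. Thus $\dot\xi/\xi=\sqrt{1-\eta^2}/\eta=1/p$ and $\dot\ell=\ell(1+\ell^2)/p$. Now differentiate the first formula.
\end{proof}

\begin{prop}\label{prop:Klein}
If $\Omega$ is not a centered ball, then $\frac d{dt}Y(\Omega^t)>0$ whenever $s_m(\Omega^t)>s_*$.
\end{prop}
\begin{proof}
Along $\Omega^t$, both $\xi$ and $\eta$ are proportional to $t$. So $D\ell=\ell(1+\ell^2)$ and $Dp=p(1+p^2)$. Lemma \ref{lem:Kubota} and $p\le\ell$ give $Dw_m=\Av[P(\ell)]$ and
\[
DV_{m+1}=\Av\Big[\frac{P(\ell)}{p}\big(n-m+(n+2)\ell^2-p^2\big)\Big]\ge\Av\big[P(\ell)G(\ell)\big].
\]
Write $s=s_m(\Omega^t)$. By \eqref{eq:DY} and the convexity of $G$,
\[
DY\ge\Av\big[P(\ell)\big(G(\ell)-G(s)\big)\big]\ge G'(s)\Av\big[P(\ell)(\ell-s)\big].
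\]
Since $\ell(1+\ell^2)$ is strictly increasing and $F_m$ is convex,
\[
P(\ell)(\ell-s)\ge s(1+s^2)F_m'(\ell)(\ell-s)\ge s(1+s^2)\big(F_m(\ell)-F_m(s)\big),
\]
and the first inequality is strict unless $\ell=s$. The right-hand side has average zero by Lemma \ref{lem:Kubota}. If $\ell\equiv s$, then $\psi$ is constant and $\Omega$ is a centered ball. As $G'(s)>0$, we conclude that $DY>0$.
\end{proof}

\section{Inequalities for the quermassintegrals}\label{sec:6}

We return to the dilation $\Omega_t$ of \S\ref{sec:3}. For $1\le j\le n$, dividing \eqref{eq:div} by $\la'$ and integrating by parts gives, as in \cite{HL},
\[
\int_{M_t}\Big(E_{j-1}-\frac u{\la'}E_j\Big)d\mu=\frac1j\int_{M_t}\frac{\dot E_j^{ab}\nabla_a\la'\nabla_b\la'}{\la'^2}\,d\mu\ge0 .
\]
Hence, by \eqref{eq:varW} and \eqref{eq:quermass},
\begin{equation}\label{eq:Dw}
0<Dw_j=\frac1{\omega_n}\int_{M_t}\frac u{\la'}E_j\,d\mu\le\frac1{\omega_n}\int_{M_t}E_{j-1}\,d\mu=(n+1-j)w_j+(j-1)w_{j-2}.
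\end{equation}
For centered balls the second inequality is an equality:
\begin{equation}\label{eq:DF}
sF_j'(s)=(n+1-j)F_j(s)+(j-1)F_{j-2}(s).
\end{equation}
For $0\le m\le n$, set
\[
R_m=\max\{\rho_0,s_1,\dots,s_m\}.
\]
By Theorem \ref{thm:2}, $R_m\ge s_j$ for all $0\le j\le m$.

\begin{lem}\label{lem:R}
$R_m(\Omega_t)\ge t\,R_m(\Omega)$ for $0<t\le1$.
\end{lem}
\begin{proof}
Fix $t_0\in(0,1]$ and let $R=R_m(\Omega_{t_0})/t_0$. We claim that $z_j:=w_j(\Omega_t)-F_j(tR)\le0$ on $[t_0,1]$ for $0\le j\le m$. For $j=0$ this holds because $s_0(\Omega_t)\le\rho_0(\Omega_t)=t\rho_0(\Omega)\le tR$. For $j\ge1$, \eqref{eq:Dw}, \eqref{eq:DF} and induction give $Dz_j\le(n+1-j)z_j$. Since $z_j(t_0)\le0$, the claim follows. At $t=1$ it yields $R_m(\Omega)\le R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
It suffices to show, for $0\le m\le n$, that
\begin{equation}\label{eq:goal}
\rho_{m+1}>R_m\quad\text{for every static convex domain that is not a centered ball.}
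\end{equation}
For $m=0$ this is Theorem \ref{thm:1}. Let $m\ge1$, assume \eqref{eq:goal} for $m-1$, and let $\Omega$ be such a domain. Then all $\Omega_t$ and $\Omega^t$ are such domains too.

Put $R=R_{m-1}(\Omega)$. The induction hypothesis and Lemma \ref{lem:R} give $V_m(\Omega_t)\ge H_m(tR)$. Letting $t\to0$ we find $\hat V_m\ge R^{n+1-m}$, so $\hat V_{m+1}\ge R^{n-m}$ by Theorem A. Lemma \ref{lem:key} now shows that
\begin{equation}\label{eq:half}
\rho_{m+1}>R_{m-1}
\end{equation}
for every such domain. It remains to prove $\rho_{m+1}>s_m$, that is, $Y(\Omega)>0$.

\medskip
\noindent\textbf{Case 1.} ($s_m(\Omega)\le s_*$, so $m<n$.) We use $\Omega_t$ and write $s=s_m(\Omega_t)\le s_*<1$. Put
\[
\alpha=\frac{n-m-(n+1)s^2}{1-s^2}\in[0,n-m],\qquad \beta=\frac{2(m+1)s}{1-s^2}.
\]
These are chosen so that $G(s)-\beta=\alpha(1+s^2)/s$ and
\[
(n-m)\la'^2+(m+1)u^2-\alpha\la'^2-\beta u=\frac{m+1}{1-s^2}\Big(s^2(\la^2-u^2)+(u-s)^2\Big).
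\]
The right-hand side is nonnegative, and it does not vanish identically since $\la$ is not constant on $M_t$. Multiply by $E_m/\la'$ and integrate. By \eqref{eq:DV} and \eqref{eq:Dw} we get $DV_{m+1}>\alpha V_{m+1}+\beta Dw_m$. Therefore, by \eqref{eq:DY},
\begin{equation}\label{eq:small}
DY>\alpha\Big(V_{m+1}-\frac{1+s^2}{s}\,Dw_m\Big).
\end{equation}

Consider a time at which $Y\le0$. If $m\ge2$, then \eqref{eq:half} gives $s_{m-2}<\rho_{m+1}\le s$. So for every $m\ge1$, \eqref{eq:Dw} and \eqref{eq:DF} give
\[
Dw_m\le sF_m'(s)=\frac{s}{1+s^2}H_{m+1}(s),
\]
and \eqref{eq:small} yields $DY>\alpha Y\ge(n-m)Y$. In other words, $t^{m-n}Y$ has positive derivative wherever it is nonpositive. If $Y(\Omega)\le0$, it is therefore strictly increasing on all of $(0,1]$, and
\begin{equation}\label{eq:neg}
\lim_{t\to0}t^{m-n}Y(\Omega_t)<0 .
\end{equation}
However, the definition of $F_m$ and \eqref{eq:quermass} give
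\[
s^{n+1-m}\le(n+1-m)w_m\le\frac1{\omega_n}\int_{M_t}E_{m-1}\,d\mu\le V_m=t^{n+1-m}v_m(t).
\]
By Proposition \ref{prop:evol} and Theorem A, the limit in \eqref{eq:neg} is thus at least
\[
\hat V_{m+1}-\hat V_m^{\frac{n-m}{n+1-m}}\ge0 .
\]
This contradiction shows that $Y(\Omega)>0$.

\medskip
\noindent\textbf{Case 2.} ($s_m(\Omega)>s_*$.) We use $\Omega^t$. By Lemma \ref{lem:Kubota}, $s_m(\Omega^t)$ is continuous and strictly increasing in $t$, and it tends to $0$ as $t\to0$. If $m<n$, choose $t_0$ with $s_m(\Omega^{t_0})=s_*$. Proposition \ref{prop:Klein} and Case 1 give
\[
Y(\Omega)>Y(\Omega^{t_0})>0 .
\]
If $m=n$, then $s_*=0$, and Proposition \ref{prop:Klein} gives $Y(\Omega)>\lim_{t\to0}Y(\Omega^t)$. This limit is nonnegative, because $V_{n+1}>1=H_{n+1}(0)$ by Theorem \ref{thm:1}.

This proves \eqref{eq:goal}, and with it Theorem \ref{thm:3}.
\end{proof}

\end{document}
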